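\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title[Loop spaces of $S^2$-bundles]
{A short proof of the loop decomposition of $S^2$-bundles over $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang stated a decomposition of $\Omega M$ for the sphere bundle $M$ of a rank
$3$ vector bundle over a simply connected closed $4$-manifold with second Betti
number $d\geq 1$. We give a short proof, which needs no classification of
bundles over the base, no loop homology and no earlier loop decomposition of
manifolds. The statement is false when $d=1$ and $p_1\equiv 5 \bmod 8$. We prove
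it in all other cases, and show that in the exceptional case
$\Omega M\simeq S^1\times S^1\times\Omega SU(3)$.
\end{abstract}

\maketitle

\section{Introduction}

Manifolds with very different homotopy types can have the same loop space.
Beben and Theriault \cite{BT1} showed that the loop space of a simply connected
closed $4$-manifold depends only on its second Betti number. The homotopy groups
of these manifolds were studied by Duan and Liang \cite{DL} through circle
bundles, and by Sa.~Basu and So.~Basu \cite{BB} through loop homology. Huang
went on to consider $S^2$-bundles over such manifolds \cite{H1}, and later
bundles of higher dimensional spheres \cite{H2}. Shen \cite{Sh} considered
highly connected bases.

This paper concerns the main theorem of \cite{H1}. Throughout, $N$ denotes a
simply connected closed $4$-manifold with second Betti number $d\geq 1$, and
\begin{equation}\label{bundleeq}
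S^2\longrightarrow M\stackrel{p}{\longrightarrow} N
\end{equation}
is the sphere bundle of a rank $3$ real vector bundle $\xi$. When $d=1$, we
define an integer $k$ by $p_1(\xi)=kx^2$, where $x$ is either generator of
$H^2(N;\Z)$.

\begin{theorem}\label{mainthm}
The loop space of $M$ is as follows.
\begin{itemize}
\item[(a)] If $d\geq 2$ and $J=\bigvee_{i=1}^{d-2}(S^2\vee S^3)$, then
\[
\Omega M\simeq S^1\times\Omega S^2\times\Omega(S^2\times S^3)\times
\Omega\big(J\vee(J\wedge\Omega(S^2\times S^3))\big).
\]
\item[(b)] If $d=1$ and $k\not\equiv 5 \bmod 8$, then
$\Omega M\simeq S^1\times\Omega S^2\times\Omega S^5$.
\item[(c)] If $d=1$ and $k\equiv 5 \bmod 8$, then
$\Omega M\simeq S^1\times S^1\times\Omega SU(3)$, and this space is not homotopy
equivalent to the one in {\rm (b)}.
\end{itemize}
In cases {\rm (a)} and {\rm (b)} the map $\Omega p$ has a right homotopy
inverse.
\end{theorem}

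In \cite[Theorem 1.1]{H1} the formula in (b) is asserted for every bundle with
$d=1$. \emph{That assertion is false.} The flag manifold
$SU(3)/T^2=\mathbb{P}(T\CP^2)$ is an $S^2$-bundle over $\CP^2$ with structure
group $PU(2)\cong SO(3)$. Its fourth homotopy group is $\pi_4(SU(3))=0$, whereas
the formula would give $\pi_4(S^2)=\Z/2$. Thus Theorem \ref{mainthm} contains
every case in which the original statement holds, and corrects the others.

The exception itself has been seen before. Hu \cite[Section 2.2]{Hu} proved that
a rank $3$ bundle over $\CP^2$ pulls back nontrivially to $S^5$ exactly when
$k\equiv5\bmod 8$, and that $\pi_4(M)=0$ in that case. Sphere bundles over
$\CP^2$ which do not split after looping are also recorded in Remark 1.2 of the
revised version of \cite{Sh}.

Since $\pi_1(\Omega M)\cong H_2(M;\Z)\cong\Z^{d+1}$, the rigidity statement
\cite[Corollary 1.2]{H1} takes the following form.

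\begin{corollary}
Two manifolds as in Theorem \ref{mainthm} have homotopy equivalent loop spaces
if and only if they have the same second Betti number and both or neither fall
under case {\rm (c)}. \qed
\end{corollary}

The idea of the proof of (a) is to build $\Omega N$ out of maps into $N$ from
complexes of dimension at most $3$. Every such map lifts to $M$, whatever the
bundle is. So one construction both decomposes $\Omega N$ and splits the looped
bundle.

Let us compare this with earlier work. The arguments in \cite{H1} describe the
classifying map of $\xi$ and then, according to a parity, either pull it back to
a circle bundle or factor it through an auxiliary $4$-dimensional Poincar\'e
complex. The latter method is also used in \cite{H2} and in the original version
of \cite{Sh}. The revised version of \cite{Sh} uses the loop homology
calculation of \cite{BB} and the James splitting. To pass from a splitting to
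the formula in (a), one needs in addition the decomposition theorem of
\cite{BT1}. Our argument has no analysis of the classifying map and no parity
cases, and it includes a proof of what is needed from \cite{BT1}.

The spaces $Y$ and $Q$ below are those of Beben and Theriault, and the
statements of Lemma \ref{Qlemma} and Proposition \ref{Yprop} are due to them
\cite[Lemma 2.3 and Theorem 2.6]{BT1}. They compute $H_\ast(\Omega Q)$, and then
the homology of the fibre of $Y\to Q$ as a module over it. We replace the first
computation by the observation that a certain homotopy pullback is contractible,
and the second by the five lemma. The second step is a version of the half-smash
theorem of \cite{BT2}, for which Kishimoto and Minowa \cite{KM} gave an
elementary proof. Sections over a $2$-skeleton already appear in \cite{H2}. For
$d=1$, we recover Hu's criterion from one Steenrod square, in place of his
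Whitehead product argument.

Section \ref{sec: prelim} contains two lemmas on loop spaces. In Section
\ref{sec: circle} we apply them to a circle bundle over $N$. Theorem
\ref{mainthm} is proved in Section \ref{sec: pf}.

\section{Two lemmas on loop spaces}
\label{sec: prelim}

All spaces are well pointed and have the homotopy type of $CW$ complexes, so
weak equivalences are homotopy equivalences. Coefficients are integral unless
stated otherwise. The \emph{product} of maps $A_i\to\Omega B$ is the map
$\prod A_i\to\Omega B$ given by loop multiplication. On homotopy groups it
induces the sum of the given maps. The first lemma is standard.

\begin{lemma}\label{splitlemma}
{\rm (1)} If $F\to E\stackrel{p}{\to}B$ is a fibration of simply connected
spaces and $\Omega p$ has a right homotopy inverse, then
$\Omega E\simeq\Omega F\times\Omega B$.

{\rm (2)} If $\pi: X\to B$ is a principal $T^r$-bundle and $X$ is simply
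connected, then there is a homotopy equivalence $T^r\times\Omega X\to\Omega B$.
It is the product of $\Omega\pi$ and the adjoints of $r$ maps $S^2\to B$.
\end{lemma}
\begin{proof}
In (1), take the product of the looped fibre inclusion and the right inverse. In
(2), take classes in $\pi_2(B)$ whose boundaries form a basis of $\pi_1(T^r)$.
In both cases the long exact sequence shows that the product is an isomorphism
on homotopy groups.
\end{proof}

The second lemma uses the Eilenberg--Moore spectral sequence
\cite[Chapter 7]{Mc} in the following form. If $P$ is the homotopy pullback of
maps $A\to Q\leftarrow B$ of simply connected finite complexes and $\mathbb{F}$
is a field, then there is a spectral sequence converging to
$H^\ast(P;\mathbb{F})$ with
\[
E_2=\mathrm{Tor}_{H^\ast(Q;\mathbb{F})}
\big(H^\ast(A;\mathbb{F}),H^\ast(B;\mathbb{F})\big).
\]

\begin{lemma}\label{Qlemma}
Let $Q$ be a simply connected finite complex whose cohomology is free on
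$1,x,y,xy$, with $|x|=2$ and $|y|=3$. Suppose that $i:S^2\to Q$ and
$j:S^3\to Q$ pull back $x$ and $y$, respectively, to generators. Then the
product of $\Omega i$ and $\Omega j$ is a homotopy equivalence
$\Omega S^2\times\Omega S^3\to\Omega Q$.
\end{lemma}
\begin{proof}
The homotopy pullback $P$ of $i$ and $j$ has an exact sequence
\[
\cdots\to\pi_n(P)\to\pi_n(S^2)\oplus\pi_n(S^3)
\xrightarrow{\,i_\ast-j_\ast\,}\pi_n(Q)\to\pi_{n-1}(P)\to\cdots,
\]
so it suffices to show that $P$ is contractible. It is simply connected, since
$i_\ast$ is onto $\pi_2(Q)\cong H_2(Q)$.

Over a field $\mathbb{F}$, the cohomology rings of $Q$, $S^2$ and $S^3$ are
$R=\mathbb{F}[x,y]/(x^2,y^2)$, $R/(y)$ and $R/(x)$. The module $R/(y)$ has the
free resolution
\[
\cdots\stackrel{y}{\longrightarrow}R\stackrel{y}{\longrightarrow}R
\stackrel{y}{\longrightarrow}R.
\]
After tensoring with $R/(x)=\mathbb{F}[y]/(y^2)$, its only homology is one copy
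of $\mathbb{F}$ in degree $0$. The Eilenberg--Moore spectral sequence therefore
gives $H^\ast(P;\mathbb{F})=\mathbb{F}$. As this holds for every field, $P$ is
acyclic, and hence contractible.
\end{proof}

\section{Circle bundles over $4$-manifolds}
\label{sec: circle}

Suppose that $d\geq2$, and let $\pi:Y\to N$ be the circle bundle whose Euler
class is any primitive element of $H^2(N)$. The boundary map
$\pi_2(N)\cong\Z^d\to\pi_1(S^1)$ is onto. So $Y$ is a simply connected closed
$5$-manifold with $H_2(Y)\cong\pi_2(Y)\cong\Z^{d-1}$. By Poincar\'e duality its
homology is free, $H^4(Y)=0$, and there are bases $x_1,\dots,x_{d-1}$ of
$H^2(Y)$ and $y_1,\dots,y_{d-1}$ of $H^3(Y)$ such that $x_1y_1$ generates
$H^5(Y)$.

The Hurewicz map of a simply connected space is onto in degrees $2$ and $3$.
Representing the dual homology bases by spheres, we obtain a map
\[
W=S^2\vee S^3\vee J\longrightarrow Y,
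\]
where the first two spheres are dual to $x_1$ and $y_1$. Using a mapping
cylinder, we replace $Y$ by a homotopy equivalent finite complex containing $W$
as a subcomplex.

\begin{proposition}\label{Yprop}
There is a homotopy equivalence
\[
\Omega(S^2\times S^3)\times
\Omega\big(J\vee(J\wedge\Omega(S^2\times S^3))\big)\longrightarrow\Omega Y
\]
which factors through $\Omega W$.
\end{proposition}
\begin{proof}
Let $q:Y\to Q=Y/J$ be the quotient map, and put $G=\Omega Q$. The restriction
$H^\ast(Y)\to H^\ast(J)$ is onto, so $q^\ast$ identifies $H^\ast(Q)$ with the
span of $1,x_1,y_1,x_1y_1$. By Lemma \ref{Qlemma}, the first two spheres of $W$
give a homotopy equivalence
\begin{equation}\label{Geq}
\Omega S^2\times\Omega S^3\longrightarrow\Omega W\longrightarrow\Omega Y
\stackrel{\Omega q}{\longrightarrow}G.
\end{equation}

Let $F\to Y$ be the pullback along $q$ of the path fibration $PQ\to Q$, so that
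$F$ is the homotopy fibre of $q$. Its restrictions over
$\ast\subset J\subset W$ are
\[
G\subset J\times G\subset F_W.
\]
In the fibration sequence $\Omega W\to G\to F_W$, the first map has a right
homotopy inverse by (\ref{Geq}). Hence the inclusion $G\to F_W$ is null
homotopic, and extends over the cone $CG$. Together with the inclusion of
$J\times G$, this gives a map
\[
\lambda: L=(J\times G)\cup_G CG\longrightarrow F_W\subset F.
\]

We claim that $\lambda:L\to F$ is a homotopy equivalence. Consider
\[
H_\ast(CG,G)\longrightarrow H_\ast(L,J\times G)
\stackrel{\lambda_\ast}{\longrightarrow}H_\ast(F,J\times G)
\longrightarrow H_\ast(PQ,G).
\]
The first map is an isomorphism by excision. The last is an isomorphism by the
relative Serre spectral sequence, since it is induced by pulling back a
fibration along the homology isomorphism $(Y,J)\to(Q,\ast)$, and $Q$ is simply
connected. The composite is an isomorphism, since $CG$ and $PQ$ are contractible
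and the map is the identity on $G$. So the middle map is an isomorphism, and by
the five lemma $\lambda:L\to F$ is a homology isomorphism. Since $J$ is a
suspension (a point if $d=2$),
\begin{equation}\label{Leq}
L\simeq(J\times G)/(\ast\times G)\simeq J\vee(J\wedge G)
\simeq J\vee(J\wedge\Omega(S^2\times S^3)).
\end{equation}
In particular $L$ is simply connected. So is $F$, because $q$ is onto on
$\pi_2$. The claim follows from Whitehead's theorem.

By (\ref{Geq}) and the claim, the long exact sequence of $F\to Y\to Q$ shows
that
\[
\pi_n(S^2)\oplus\pi_n(S^3)\oplus\pi_n(L)\longrightarrow\pi_n(Y)
\]
is an isomorphism for every $n$. The three maps to $Y$ all factor through $W$,
the last as $L\to F_W\to W$. The product of their loops is, by (\ref{Leq}), the
required equivalence.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
\label{sec: pf}

\subsection{Case I: $d\geq2$}
\label{subsec: big}

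\begin{proof}[Proof of Theorem \ref{mainthm} in Case I]
A map from a complex of dimension at most $3$ to
$N\simeq(\bigvee_d S^2)\cup e^4$ deforms into $\bigvee_d S^2$. The bundle
(\ref{bundleeq}) has a section there, because its fibre is simply connected. So
every such map lifts to $M$.

By Lemma \ref{splitlemma}(2) and Proposition \ref{Yprop}, there is a homotopy
equivalence
\[
S^1\times\Omega(S^2\times S^3)\times
\Omega\big(J\vee(J\wedge\Omega(S^2\times S^3))\big)
\longrightarrow S^1\times\Omega W\longrightarrow\Omega N.
\]
The second arrow is the product of the adjoint of a map $S^2\to N$ and the loop
of a map $W\to N$. Both maps lift to $M$, so the equivalence lifts to
$\Omega M$. Thus $\Omega p$ has a right homotopy inverse, and
$\Omega M\simeq\Omega S^2\times\Omega N$ by Lemma \ref{splitlemma}(1). This
proves (a).
\end{proof}

The argument applies unchanged to any fibration over $N$ with simply connected
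fibre. In particular it proves the case $d\geq2$ of \cite[Theorem 1.1]{H2}.

\subsection{Case II: $d=1$}
\label{subsec: one}

\begin{proof}[Proof of Theorem \ref{mainthm} in Case II]
The map $N\to\CP^\infty$ representing $x$ compresses to a homology isomorphism
$N\to\CP^2$, so we may take $N=\CP^2$. The obstruction to lifting the structure
group $SO(3)\cong PU(2)$ of $\xi$ to $U(2)$ lies in $H^3(N)=0$. Hence
$M=\mathbb{P}(E)$ for a rank $2$ Hermitian bundle $E$. Write
$c(E)=1+ax+bx^2$. If $t_1,t_2$ are the Chern roots of $E$, then those of
$\xi\otimes\mathbb{C}$ are $0$ and $\pm(t_1-t_2)$. So $k=a^2-4b$, and
$k\equiv5\bmod8$ exactly when $ab$ is odd.

Let $\pi:S^5\to\CP^2$ be the Hopf map, and let
\[
X=\{(z,w)\mid z\in S^5,\ w\in E_{\pi(z)},\ |w|=1\}
\]
be the sphere bundle of $\pi^\ast E$. It is simply connected, and scalar
multiplication on $z$ and on $w$ makes it a principal $T^2$-bundle over $M$. By
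Lemma \ref{splitlemma}(2),
\begin{equation}\label{Xeq}
\Omega M\simeq S^1\times S^1\times\Omega X.
\end{equation}

Since $\pi_4(U(2))\cong\Z/2$, there are just two rank $2$ complex bundles over
$S^5$. The trivial bundle has sphere bundle $S^3\times S^5$, and
$SU(3)\times_{SU(2)}\mathbb{C}^2$ has sphere bundle $SU(3)$. These spaces are
distinguished by $Sq^2:H^3(-;\Z/2)\to H^5(-;\Z/2)$, which vanishes on the
product but not on $SU(3)$, whose $5$-skeleton is $\Sigma\CP^2$. So $X$ is one
of the two, and $Sq^2$ decides which.

We now work mod $2$. For the fibration $X\to M\to BT^2$, the projective bundle
formula identifies $H^\ast(BT^2)\to H^\ast(M)$ with the quotient map
\[
\Z/2[x,y]\longrightarrow\Z/2[x,y]/(r,x^3),\qquad r=y^2+axy+bx^2,
\]
where $y$ is the first Chern class of the tautological line bundle of
$\mathbb{P}(E)$. Note that $x^3\notin(r)$. In positive degrees below $8$, the
only nonzero cohomology classes of $X$ are $u\in H^3(X)$ and $v\in H^5(X)$. In
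the Serre spectral sequence, $u$ must therefore transgress to $r$, and $v$ to
$x^3$ modulo $(r)$. Transgression commutes with Steenrod squares, and
\[
Sq^2r=a(x^2y+xy^2)=ax\,r+ab\,x^3.
\]
It follows that $Sq^2u=ab\,v$.

If $ab$ is even, then $\pi^\ast E$ is trivial and $X\cong S^3\times S^5$. The
Hopf bundle gives $S^1\times\Omega S^3\simeq\Omega S^2$, so (\ref{Xeq}) proves
(b). Moreover $\pi$ lifts to $M$, as does any map $S^2\to N$. So the equivalence
$S^1\times\Omega S^5\to\Omega N$ of Lemma \ref{splitlemma}(2) lifts to
$\Omega M$, and $\Omega p$ has a right homotopy inverse.

If $ab$ is odd, then $X\cong SU(3)$ and (\ref{Xeq}) is the formula in (c). Here
$\pi_3(\Omega M)\cong\pi_4(SU(3))=0$, while
$\pi_3(S^1\times\Omega S^2\times\Omega S^5)\cong\Z/2$. This completes the proof.
\end{proof}

Finally, the step of \cite{H1} that fails is its Lemma 2.2. Applied to the Hopf
map, it would make $\pi^\ast\xi$ trivial for every $\xi$. Its proof assumes that
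$\pi$ respects the coactions given by pinching the top cells. However, the
composite $S^5\to\CP^2\to\CP^2\vee S^4$ has an additional Whitehead product
term, as shown in \cite[Section 2.2]{Hu}.

\begin{thebibliography}{BT2}

\bibitem[BB]{BB} Sa. Basu and So. Basu,
\emph{Homotopy groups of highly connected manifolds},
Adv. Math. \textbf{337} (2018), 363--416.

\bibitem[BT1]{BT1} P. Beben and S. Theriault,
\emph{The loop space homotopy type of simply-connected four-manifolds and their
generalizations}, Adv. Math. \textbf{262} (2014), 213--238; arXiv:1406.0651.

\bibitem[BT2]{BT2} P. Beben and S. Theriault,
\emph{Homotopy groups of highly connected Poincar\'e duality complexes},
Doc. Math. \textbf{27} (2022), 183--211.

\bibitem[DL]{DL} H. Duan and C. Liang,
\emph{Circle bundles over $4$-manifolds},
Arch. Math. (Basel) \textbf{85} (2005), 278--282.

\bibitem[Hu]{Hu} T. Hu,
\emph{On the mapping class groups of $\mathbb{P}^1$-bundles over
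$\mathbb{P}^2$}, arXiv:2512.18590.

\bibitem[H1]{H1} R. Huang,
\emph{Loop homotopy of $6$-manifolds over $4$-manifolds}, arXiv:2105.03881.

\bibitem[H2]{H2} R. Huang,
\emph{Sphere bundles over $4$-manifolds are trivial after looping},
arXiv:2210.17352.

\bibitem[KM]{KM} D. Kishimoto and Y. Minowa,
\emph{A short elementary proof of Beben and Theriault's theorem on homotopy
fibers}, arXiv:2308.10416.

\bibitem[Mc]{Mc} J. McCleary,
\emph{A user's guide to spectral sequences}, 2nd ed.,
Cambridge University Press, 2001.

\bibitem[Sh]{Sh} W. Shen,
\emph{Loop space splittings of sphere bundles over highly connected Poincar\'e
complexes}, arXiv:2604.00406.

\end{thebibliography}

\end{document}
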